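\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathsf M}

\title{A Short Proof of the Quantum Sabine Law for Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a new proof of Galkowski's quantum Sabine law for transmission problems in strictly convex domains, including the resonance bands indexed by the zeros of the Airy function. No parametrix and no second microlocal calculus is used at glancing. They are replaced by Rellich's identity, the Airy operator on a half line, and the spectral theorem. We also correct the statement in some borderline regimes, where examples on the disk show that it fails as printed.
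\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A wave inside a transparent obstacle, a thin barrier, or a room with absorbing walls loses energy at each reflection. Suppose its amplitude is multiplied by $r$ at the end of a chord of length $l$. One then expects the resonances $\lambda$ to satisfy
$$\Im\lambda\approx \overline{\log|r|^2}\,/\,2\bar l,$$
where the bars are averages along a billiard trajectory. Galkowski \cite[Theorem 4]{G} proved this \emph{quantum Sabine law} for a large class of boundary conditions on strictly convex domains. His theorem sharpens the results of Cardoso--Popov--Vodev \cite{CPV} on transparent obstacles, extends \cite{G2} to strongly frequency dependent delta potentials, and overlaps with the work of Koch--Tataru \cite{KT} on boundary stabilization.

Most of the proof in \cite{G} concerns glancing rays. It starts from the Melrose--Taylor description of the layer potentials in \cite{G2} and computes their products in a second microlocal calculus. We know of no other proof. Vodev \cite{V} simplifies \cite{CPV} by energy estimates at glancing, but these require $|\Im\lambda|\gg1$ and do not detect the bands. The proof below uses only textbook semiclassical analysis and quotes no lemma from \cite{G} or \cite{G2}.

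\subsection{The general setup}
Let $\Omega\Subset\mathbb R^d$, $d\ge2$, be smooth and strictly convex. Let $X=\partial\Omega$, with outward normal $\nu$ and second fundamental form $Q(x,\xi')>0$. Let $N_2=N_2(z/h)$ be the outgoing Dirichlet to Neumann map, $\psi\mapsto-\partial_\nu u_2$. For small $h$ it is defined on
$$D_M(h)=[1-h,1+h]+i[-Mh\log h^{-1},Mh\log h^{-1}],$$
since convex obstacles are nontrapping \cite[\S4.6]{DZ}. We study
$$\mc P(z)u=\big((-h^2\Delta-z^2)u,\ \partial_\nu u+(N_2+V)u|_X\big),\qquad V=a_1N_2+V_1 .$$
Here $a_1\in\mathbb R$ and $V_1\in h^\alpha\Psi^{0,m}_{2/3}(|\xi'|=E')$ uniformly in $z$, with $\alpha\geq-1$ and $E'\neq1$. Thus $V_1$ is an ordinary pseudodifferential operator of order $m$ except along $\{|\xi'|=E'\}$; see \S\ref{s:calc}. With $m'=\max(m,1)$, $\mc P(z)$ maps $H^{k+2}(\Omega)$ to $H^k(\Omega)\oplus H^{k+3/2-m'}(X)$. Put
\begin{gather*}
\Gamma=\Im z/h,\qquad \kappa=1+a_1,\qquad b=h^{1+\alpha},\qquad W=hV_1,\qquad w=\sigma(W),\\
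s=|\xi'|^2-1,\qquad\text{and, for $s<0$,}\quad \mu=\sqrt{-s},\quad \sqrt s=-i\mu .
\end{gather*}
To leading order $\sigma(hV)=a_1\sqrt s+w$. For some $\delta,M_1>0$ and $0<\e_0<1/2$ we assume:
\begin{itemize}
\item[(A1)] $|w|\ge\delta b$ near $S^*X$, and $\alpha=-1$ if $\kappa=0$;
\item[(A2)] $|2\sqrt s+\sigma(hV)|\geq\delta(|s|^{1/2}\la\xi'\ra^{m'-1}+b)$ when $|\xi'|>1+M_1h^{2/3}$ or $|\xi'|\le1-h^{\e_0}$;
\item[(A3)] $2\sqrt s+\sigma(hV)$ has a smooth logarithm for large $|\xi'|$.
\end{itemize}
These are the assumptions $\mc{AV}$ as used in \cite[\S8]{G}, without analyticity in $z$. There $V$ is elliptic in a class $h^\alpha\Psi$ containing it, which forces $\alpha=-1$ whenever $a_1\ne0$. Throughout, $\eta=\min(\e_0,1/8)$.

\subsubsection*{The hyperbolic quantities}
Let $\beta$ be the billiard ball map and $l(q)$ the length of the chord issued from $q$. On $\mc H=\{|\xi'|\le1-h^\eta\}$ set
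$$r=-\frac{\sigma(hV)}{2\sqrt s+\sigma(hV)},\qquad l_N=\frac1N\sum_{k=0}^{N-1}l\circ\beta^k,\qquad r_N=\frac1N\sum_{k=1}^N\log|r|^2\circ\beta^k .$$
As in \cite{G}, $r_N$ is only defined up to errors governed by the local order of $V$. We make these errors explicit.

Let $0\le I\in C^\infty(T^*X)$ be a lower bound for the local order: microlocally near each $q$ in the open coball bundle, $hV\in h^k\Psi$ for all $k<I(q)$, and $\sigma(hV)$ is the symbol in that class. One may always take $I=0$, and $I=1+\alpha$ if $a_1=0$. The natural size of $r$ is then $r_*=h^I/(h^I+\mu)$. Choose one of the following.
\begin{itemize}
\item[(i)] If $hV$ belongs over the coball bundle to the standard classes $h^k\Psi_\rho$, $\rho<1/2$ (for instance if $E'>1$), put $\varrho_\pm=|r|^2$ and $\gamma_0=\min(1-2\rho,1-5\eta)$.
\item[(ii)] In general, let $\rho<1/3$ and $\gamma_0=1/3-\rho$. Take any functions $0\le\varrho_-\le|r|^2\le\varrho_+$ that equal $|r|^2$ near $S^*X$ and lie in $r_*^2S_\rho$ elsewhere.
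\end{itemize}
Case (i) is the setting in which \cite[\S3]{G} defines the symbol that enters $r_N$. Case (ii) gives $r_N$ a meaning when $r$ varies below the scale $h^{1/2}$. For $0<\gamma<\gamma_0$ put
$$r_N^\pm=\frac1N\log\Big(\prod_{k=1}^N\varrho_\pm\circ\beta^k\pm h^\gamma\prod_{k=1}^Nr_*^2\circ\beta^k\Big)_+ .$$
In case (i), $r_N^\pm=r_N+O(h^\gamma)$ along orbits on which $|r|\asymp r_*$.

\subsubsection*{The glancing quantities}
Let $0>\zeta_1>\zeta_2>\cdots$ be the zeros of $Ai$. Let $\Phi_-=A_-'/A_-$, where $A_-(\zeta)=Ai(e^{2\pi i/3}\zeta)$. Define $f(q,\zeta)=f^0(q)+f^1(q,\zeta)$ by
$$f^0=\frac{Q\Im w}{|w|^2},\qquad f^1=\frac{\kappa\, Q(2hQ)^{1/3}\Im\Phi_-(\zeta)}{|w|^2}.$$
The functions $f_j$ of \cite{G} are $f(\cdot,\zeta_j)$. Given $\e,C_*>0$, let $\mc G=S^*X$ if $\kappa\neq0$, and $\mc G=\{-C_*h^\eta\le s\le h^{2/5}\}$ if $\kappa=0$. We say that $z$ \emph{avoids} a set $\mc J\subset\mathbb R$ if, with one choice of sign,
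\begin{equation}\label{e:avoid}
\pm(\Gamma-f)\geq\e|\Gamma|+\e|f^1|+C_*h^{-\alpha}\qquad\text{on }\mc G\times\mc J .
\end{equation}
To avoid $\{\zeta_j\}$ is to lie outside the $j$th band.

\begin{theorem}\label{t:main}
Assume \textup{(A1)--(A3)}. Fix $0<\e<1$, $M>0$, $0<\gamma<\gamma_0$ and integers $N_1\geq1$, $J\ge0$. There are $C_*,K_*,h_0>0$ such that the following holds for $h<h_0$ and $z\in D_M(h)$. Suppose that for some $N\le N_1$
\begin{equation}\label{e:H}
\Gamma\geq\sup_{\mc H}\frac{r_N^+}{2l_N}\qquad\text{or}\qquad \Gamma\le\inf_{\mc H}\frac{r_N^-}{2l_N}.\tag{H}
\end{equation}
Suppose also that
\begin{equation}\label{e:G}
z\text{ avoids}\quad\begin{cases}\text{each of }\{\zeta_1\},\dots,\{\zeta_J\},\ [-C_*h^{\eta-2/3},\zeta_{J+1}]&\text{if }\alpha<-2/3,\\ [-C_*h^{\eta-2/3},C_*]&\text{if }\alpha=-2/3,\end{cases}\tag{G}
\end{equation}
with no condition if $\alpha>-2/3$. Then $\mc P(z)$ is invertible, and $\mc P(z)u=(0,v)$ implies
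$$\|u|_X\|_{H_h^{m'}}\le h^{-K_*}\|v\|_{L^2}.$$
\end{theorem}

\noindent\emph{Remarks.}
\begin{itemize}
\item If $\kappa\geq0$, the last interval for $\alpha<-2/3$ is avoided as soon as $z$ lies above the $(J+1)$st band, because $\Im\Phi_-$ is increasing. This is the form of the hypothesis in \cite{G}.
\item Theorem \ref{t:main} is \cite[Theorem 4]{G} with corrected margins; the printed statement is false in some borderline cases. The term $h^\gamma$, the collar $\mc G$ and the intervals in \eqref{e:G} all have counterparts in \cite[Theorem 5]{G}, from which Theorem 4 is deduced there (with $\gamma<1/6$). The term $\e|f^1|$ matters only if $f^0$ and $f^1$ can cancel. Section \ref{s:disk} shows when the printed hypotheses imply ours, and that none of these four corrections can be omitted.
\end{itemize}

\subsection{Outline of the proof}
The division into elliptic, hyperbolic and glancing regions follows \cite{G}. So does the plan in the first two regions, where we solve an elliptic equation and iterate the reflection map. We derive the necessary operators from the classical factorization of the equation \cite{T} and the explicit free resolvent (compare \cite{HZ}).

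Near glancing, let $\psi=u|_X$ and $B=h(N_2+V)$. As in \cite{G}, Green's identity gives $2\Gamma\|u\|^2\approx\Im\la B\psi,\psi\ra$. Three short arguments then replace the parametrix.
\begin{enumerate}
\item Rellich's identity gives $\|u\|^2\approx\la(2Q)^{-1}W\psi,W\psi\ra$. Hence $\Gamma\approx Q\Im B/|w|^2$.
\item Let $\Z$ be a self-adjoint quantization of $(2hQ)^{-2/3}s$. Then $(2hQ)^{1/3}\Phi_-(\Z)$ almost solves the Riccati equation for $hN_2$. An energy estimate in a layer of width $h^{3/5}$ shows that the two operators are close.
\item On a small spectral window of $\Z$, the interior equation is a perturbation of an Airy equation. This forces $\psi$ to concentrate where $\Z\approx\zeta_j$.
\end{enumerate}
The Rellich energy in (1) appears in \cite{HT,BHT,V}. Spectral cutoffs at scale $h^{2/3}$ are used in \cite{BHT}, and the Airy operator is the model for resonance bands in \cite{SZ}. What is new here is their combination, and the proof of (2).

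\subsection{Organization of the paper}
Sections \ref{s:prelim} and \ref{s:bill} collect facts about operators, Airy functions and billiards. Section \ref{s:red} reduces the theorem to a statement about quasimodes and factorizes the equation. Sections \ref{s:away} and \ref{s:glance} treat the regions away from and near glancing. Section \ref{s:disk} contains the comparison with \cite{G}.

\section{Semiclassical preliminaries}\label{s:prelim}

\subsection{Notation and calculus}\label{s:calc}
Unmarked norms are $L^2$ norms, $\Lambda=\log h^{-1}$, and $h^{-0}$ is a factor bounded by $C_\varepsilon h^{-\varepsilon}$ for every $\varepsilon>0$. We use the following parts of the calculus $\Psi_\rho$, $\rho<1/2$, with polynomially bounded order functions \cite{Z,Ho}.
\begin{itemize}
\item Composition, elliptic parametrices and the sharp G\aa rding inequality hold with relative error $h^{1-2\rho}$.
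\item $\Op(a)(ke^{i\phi/h})$ has a full expansion with leading term $a(x,\phi')ke^{i\phi/h}$.
\item If $Z\in\Psi^0$ is self-adjoint and elliptic at infinity, and $F\in C_c^\infty$, then $F(Z/h^\rho)\in\Psi_\rho$ is a microlocal cutoff with principal symbol $F(\sigma(Z)/h^\rho)$.
\end{itemize}

The class containing $V_1$ is defined by straightening $\{|\xi'|=E'\}$ to $\{\xi_1=0\}$ with a Fourier integral operator. A $\xi_1$-derivative of the symbol then costs $(h^{2/3}+|\xi_1|)^{-1}$, and other derivatives cost nothing. The scaling $x=h^\rho\tilde x$, $\xi=h^{2/3}\tilde\xi$ turns these symbols, and those of $S_\rho$ with $\rho<1/3$, into standard symbols with small parameter $h^{1/3-\rho}$. So the first item above applies to them with relative error $h^{1/3-\rho}$. We need nothing else about this class.

For a cutoff $\chi$, we denote by $\tilde\chi$ a slightly larger one. We often prove $\mathsf N(\chi)\le Ch^c\,\mathsf N(\tilde\chi)+\mathsf R$ for all such pairs, where $c>0$ and $\mathsf N$ is polynomially bounded. Repeating this inequality gives $\mathsf N(\chi)\le C\mathsf R+O(h^\infty)$. We call this step \emph{iteration}.

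\subsection{Functions of a self-adjoint operator}
\begin{lemma}\label{l:fun}
Let $F$ be a symbol of order $<1$ on $\mathbb R$, and let $Y$ be bounded and self-adjoint. Let $\mathfrak d$ be the commutator with a bounded operator, or the derivative in a parameter. Then
$$\|\mathfrak dF(Y)\|\le C\|\mathfrak dY\|,\qquad \|\mathfrak dF(Y)-(\mathfrak dY)F'(Y)\|\le C\|[Y,\mathfrak dY]\|.$$
For self-adjoint $Y_1$ we also have $\|\partial_t^jF(Y+tY_1)\|\le C_j\|Y_1\|^j$, $j\ge1$.
\end{lemma}
\begin{proof}
A dyadic decomposition of $F'$ shows that $k^j\widehat{F'}(k)\in L^1$ for all $j\geq0$. Duhamel's formula gives
$$\mathfrak dF(Y)=\frac1{2\pi}\int_{\mathbb R}\int_0^1\widehat{F'}(k)\,e^{i\tau kY}(\mathfrak dY)e^{i(1-\tau)kY}\,d\tau\,dk .$$
This is the first bound. Commuting $\mathfrak dY$ to the left gives the second, and differentiating again gives the third.
\end{proof}

Fix self-adjoint $A,Z\in\Psi^0(X)$ whose symbols near $S^*X$ are $(2Q)^{1/3}$ and $(2Q)^{-2/3}s$. We take $Z$ elliptic off $S^*X$, and we take $A$ to be the square of a uniformly positive element of $\Psi^0$. Put $\Z=h^{-2/3}Z$.

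For $E\in\Psi^0$ we have $\operatorname{ad}^k_{\Z}E=O(h^{k/3})$. Since $\operatorname{ad}_{\Z}$ and $\operatorname{ad}_{F(\Z)}$ commute, Lemma \ref{l:fun} gives $\operatorname{ad}^k_{F(\Z)}E=O(h^{k/3})$. If $F=1$ on $\supp\chi_1$ and $F=0$ on $\supp\chi_2$, then
\begin{equation}\label{e:off}
\chi_1(\Z)E\chi_2(\Z)=\chi_1(\Z)\big(\operatorname{ad}^k_{F(\Z)}E\big)\chi_2(\Z)=O(h^\infty).
\end{equation}
Hence, for a cutoff $\chi$ and any $\tilde\chi$ equal to $1$ near $\supp\chi'$,
\begin{equation}\label{e:comm}
[E,\chi(\Z)]=O(h^{1/3})\,\tilde\chi(\Z)+O(h^\infty).
\end{equation}
These bounds are uniform when the cutoffs are translated or stretched.

Finally let $\M=h^{1/3}\la\Z\ra^{1/2}$. Since $[\M,E]=O(h^{2/3})$ and $|Z|\le\M^2$,
\begin{equation}\label{e:M}
\|\M E\psi\|\le C\|\M\psi\|,\qquad|\la EZ\psi,\psi\ra|\le C\|\M\psi\|^2 .
\end{equation}

\subsection{Airy functions}
We use the following facts from \cite[Chapter 9]{NIST}. The function $\Phi_-$ is a symbol of order $1/2$, and $\Phi_-'+\Phi_-^2=\zeta$. As $A_-$ is a multiple of $Ai-iBi$, and $Ai^2+Bi^2$ has positive derivative,
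$$\Re\Phi_->0,\qquad \Im\Phi_-=-\frac1{\pi(Ai^2+Bi^2)}\ \text{ is negative and increasing}.$$
On each half line $\zeta\le C$ we have $|\Im\Phi_-|\asymp\la\zeta\ra^{1/2}$. As $\zeta\to+\infty$, both $\Phi_-$ and $-Ai'/Ai$ equal $\sqrt\zeta+O(1/\zeta)$.

\begin{lemma}\label{l:airy}
Let $\mc K\subset\mathbb R$ be closed, bounded below, and free of zeros of $Ai$. Let $\lambda\in\mc K$, $u\in C_c^\infty([0,\infty))$ and $g=(-\partial_x^2+x+\lambda)u$. Then, uniformly in $\lambda$,
\begin{gather*}
\|(x+\la\lambda\ra)u\|\le C\big(\|g\|+\la\lambda\ra^{3/4}|u(0)|\big),\\
\Big|u'(0)-\frac{Ai'}{Ai}(\lambda)u(0)\Big|\le C\la\lambda\ra^{-1/4}\|g\|.
\end{gather*}
\end{lemma}
\begin{proof}
The function $a(x)=Ai(x+\lambda)/Ai(\lambda)$ is $O(e^{-c\la\lambda\ra^{1/2}x})$, and $\int ga=u'(0)-a'(0)u(0)$. This gives the second bound. For the first, subtract $u(0)a$ to arrange $u(0)=0$. The Dirichlet eigenvalues are $\lambda-\zeta_j$, so $\la\lambda\ra\|u\|\le C\|g\|$. Finally, $\Re\la g,xu\ra\geq\|xu\|^2-|\lambda|\|u\|\|xu\|$.
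\end{proof}

\section{The billiard ball map}\label{s:bill}

Let $\phi=|x-y|$ on $X\times X$, and let $\mu_x,\mu_y$ be the absolute values of the normal components of $(x-y)/\phi$ at $x$ and $y$. Strict convexity gives $\mu_x\asymp\mu_y\asymp\phi$. We have $\beta(y,-\phi_y')=(x,\phi_x')$. The mixed Hessian of $\phi$ in $\mathbb R^d$ is $-\phi^{-1}$ times the projection onto $(x-y)^\perp$. Its restriction to $X\times X$ therefore satisfies
\begin{equation}\label{e:hess}
|\det\phi''_{xy}|=\mu_x\mu_y\phi^{1-d},\qquad\|(\phi''_{xy})^{-1}\|\le C/\phi .
\end{equation}

Near $S^*X$ write $\xi'=\sqrt{1-\mu^2}\,\omega$ with $|\omega|=1$. Let $F$ be a defining function of $X$, and let $\xi$ be the inward unit vector over $\xi'$. Apply the implicit function theorem to $F(x+l\xi)/l=0$. It shows that $l$ and $\beta$ are smooth in $(x,\omega,\mu)$ up to $\mu=0$, that $\beta$ is the identity there, and that
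\begin{equation}\label{e:chord}
l=2\mu/Q+O(\mu^2),\qquad\mu\circ\beta=\mu+O(\mu^2).
\end{equation}
The next lemma is classical (see \cite{MM}). We include a direct proof.

\begin{lemma}\label{l:inv}
Near $S^*X$ there is a smooth function $H(x,\omega,\mu)\asymp\mu^3$ with $H\circ\beta-H=O(\mu^\infty)$.
\end{lemma}
\begin{proof}
Work with formal series in $\mu$, giving $\mu$ and $d\mu$ weight one. By \eqref{e:chord}, $\beta^*-1$ raises weights. So the series $\log\beta^*$ converges on forms. It is a derivation commuting with $d$, hence the Lie derivative along a formal vector field $\mc Y$.

For $\vartheta=\xi'dx$ we have $(\beta^*-1)\vartheta=dl$. Hence $\mc L_{\mc Y}\vartheta=d\tilde l$, where $\tilde l=\sum_{k\ge0}(1-\beta^*)^kl/(k+1)$. Then $H=\tilde l-\vartheta(\mc Y)$ satisfies $dH=\iota_{\mc Y}d\vartheta$. So $\mc YH=0$, and $\beta^*H=H$. Moreover $H=0$ at $\mu=0$, and
$$\partial_\mu H=d\vartheta(\mc Y,\partial_\mu)=\mu l+O(\mu^3)=2\mu^2/Q+O(\mu^3).$$
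Borel's lemma completes the proof.
\end{proof}

\section{Preliminary analysis of the boundary damped equation}\label{s:red}

\subsection{The Fredholm property}
\begin{lemma}
$\mc P(z)$ is Fredholm of index $0$, and its kernel consists of smooth functions.
\end{lemma}
\begin{proof}
Fix $h$. Replacing $z^2$ by $-1$ in the interior equation is a lower order perturbation. We may then solve the Dirichlet problem and reduce to the boundary. Both Dirichlet to Neumann maps are classical with principal symbol $|\xi'|$, so the boundary operator has symbol $2\sqrt s+\sigma(hV)$ modulo $S^{m'-1}$. This is elliptic by (A2). By (A3) it equals $\la\xi'\ra^{m'}e^{g}$ for large $\xi'$. The symbols $\la\xi'\ra^{m'}e^{\tau g}$, $0\le\tau\le1$, are uniformly elliptic, bounded in $S^{m'}$ and continuous in $C^\infty$. The index is constant along such a family \cite[Theorem 19.2.2]{Ho}.
\end{proof}

Let $\mc P(z)u=(0,v)$ with $u$ smooth. Put $\psi=u|_X$ and
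$$\varphi=h\partial_\nu u+hN_2\psi=hv-hV\psi .$$
Let $u_1=u$, and let $u_2$ be the outgoing exterior solution equal to $\psi$ on $X$. The jump of $h\partial_\nu$ across $X$ is $\varphi$, so on both sides
\begin{equation}\label{e:layer}
u_j(x)=h^{-1}\int_XR_0(z/h)(x,y)\varphi(y)\,dy .
\end{equation}
For $\phi=|x-y|\ge h$, the Hankel asymptotics give $h^{-1}R_0=e^{i\phi/h}k(\phi)$, where
\begin{equation}\label{e:kernel}
k(\phi)=\tfrac{c_d}2(2\pi h\phi)^{\frac{1-d}2}e^{i(z-1)\phi/h}\big(1+O(h\Lambda/\phi)\big),\qquad|c_d|=1 .
\end{equation}
Each derivative of $k$ costs at most $\Lambda/\phi$.

By the lemma and \eqref{e:layer}, it suffices to prove $\|\psi\|_{H^{m'}_h}+\|\varphi\|\le h^{-K_*}\|v\|$. Fix $C_*$ large and suppose that no $K_*,h_0$ work. Then there is a sequence $h\to0$ along which \eqref{e:H} and \eqref{e:G} hold and
\begin{equation}\label{e:quasi}
\|\psi\|_{H^{m'}_h}+\|\varphi\|=1,\qquad\|v\|=O(h^\infty).
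\end{equation}
We may assume that $N$ and all signs are fixed. By \eqref{e:layer}, the $u_j$ are polynomially bounded in $H^1$ on bounded sets. We shall derive a contradiction.

\subsection{Factorization}
On either side let $t\ge0$ be the distance to $X$, and let primes denote $\partial_t$. Multiply $u_j$ by the square root of the Jacobian of the normal coordinates $(t,x')$. The equation becomes
$$Pu_j=\big(-h^2\partial_t^2+S(t)+1-z^2\big)u_j=0 .$$
Here $S(t)$ is self-adjoint on $L^2(X)$, with principal symbol $s_t=s\pm2tQ+O(t^2)$; the sign is $+$ inside $\Omega$. For a real function $\mathsf k$ on $X$,
\begin{equation}\label{e:cauchy}
hu_1'(0)+hu_2'(0)=-\varphi,\qquad hu_2'(0)=-(hN_2+h\mathsf k)\psi .
\end{equation}

Let $0<\sigma\le1/8$, and let $\mc U$ be one of the sets $\{\pm s>ch^\sigma\}$ or their union. We write $g\equiv0$ on $\mc U$ if $\|\Pi g\|=O(h^\infty)$ for every cutoff $\Pi=\Op(\chi(s/h^\sigma))$ supported in $\mc U$, with $\chi$ constant near $\pm\infty$.

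For $0\le t\le h^{4\sigma}$ there is $n(t)\in\Psi^1_\sigma$ such that, microlocally on $\{|s|>h^\sigma\}$,
\begin{equation}\label{e:ric}
n^2-hn'=S(t)+1-z^2,\qquad\text{that is,}\qquad -P=(h\partial_t-n)(h\partial_t+n).
\end{equation}
To construct it, start from the symbol $\sqrt{s_t}$ and repeatedly subtract the error divided by $2\sqrt{s_t}$. Each step gains $h^{1-2\sigma}\la\xi'\ra^{-1}$, and each $t$-derivative costs $h^{-\sigma}$. Then multiply by a nonnegative cutoff vanishing for $|s|\le h^\sigma/2$. This gives
$$\Re n\ge-Ch^{1-2\sigma},\qquad[n,\Pi]=O(h^{1-2\sigma})\tilde\Pi+O(h^\infty).$$

Suppose that $(h\partial_t\mp n)e=g$ on an interval of length $t_1$, where $n$ is any family with $\Re n\ge-Ch/t_1$. Differentiating $\|e(t)\|^2$ gives
\begin{equation}\label{e:energy}
\|e(t)\|\le C\|e(\tilde t)\|+\frac Ch\Big|\int_t^{\tilde t}\|g\|\Big|\qquad\text{for }\pm(\tilde t-t)\ge0 .
\end{equation}
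For the operator in \eqref{e:ric}, apply this to $\Pi e$ and iterate, gaining $h^{2\sigma}$ at each step. We obtain \emph{propagation}: if $g\equiv0$ on $\mc U$, the property $e\equiv0$ on $\mc U$ passes to smaller $t$ for $h\partial_t-n$, and to larger $t$ for $h\partial_t+n$.

\subsection{Waves leaving the boundary}
Let $t_0$ be any fixed multiple of $h^{3/5}$. Let $\theta$ be a nonincreasing function of $t/t_0$, equal to $1$ for $t\le t_0$ and to $0$ for $t\ge2t_0$. Put $\theta_1(t)=\theta(t)(1-\theta(4t))$.

\begin{lemma}\label{l:out}
Suppose that $(h\partial_t-n)e=g$, that $\Re n\ge-Ch^{2/3}$, and that
\begin{equation}\label{e:pos}
\la(hD_t-\Im n)\theta_1e,\theta_1e\ra\geq ch^{3/10}\|\theta_1e\|^2-O(h^\infty).
\end{equation}
Then $t_0^{1/2}\|e(0)\|+\|\theta e\|\le Ch^{-2/5}\|\theta g\|+O(h^\infty)$.
\end{lemma}
\begin{proof}
The left side of \eqref{e:pos} equals $\Im\la\theta_1g,\theta_1e\ra$. Hence $\|\theta_1e\|\le Ch^{-3/10}\|\theta g\|+O(h^\infty)$. For $t\le t_0/2$, use \eqref{e:energy} and average over $\tilde t\in[t_0/2,t_0]$.
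\end{proof}

To verify \eqref{e:pos} we use the Fourier transform in $t$ alone. Say that $e$ has \emph{normal frequencies $\ge\tau_0$} if, for all $\chi\in C_c^\infty((\frac18,3))$,
$$\int e^{-it\tau/h}\chi(t/t_0)e(t)\,dt=O(h^\infty\la\tau\ra^{-\infty})\qquad\text{for }\tau\le\tau_0 .$$
This property is preserved by $h\partial_t$. It is also preserved by operators $E(t)$ with $\partial_t^jE=O(h^{-2j/3})$, at the price of lowering $\tau_0$ by $o(h^{3/10})$. Indeed, the Fourier transform of $\chi E$ decays rapidly for $|\tau|\gg h^{1/3}$.

Write $u_1=u_{\rm near}+u_{\rm far}$. Here $u_{\rm near}$ is defined by inserting in \eqref{e:layer} a cutoff $\chi(|x'-y|/h^\eta)$, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{lemma}\label{l:freq}
The function $u_2$ has normal frequencies $\ge ch^{3/10}$, and $u_{\rm near}$ has normal frequencies $\ge-Ch^\eta$.
\end{lemma}
\begin{proof}
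The phase in \eqref{e:layer} is $\phi(t)=|x'\pm t\nu(x')-y|\asymp t+|x'-y|$. Put $a=(x'-y)\cdot\nu(x')\asymp|x'-y|^2$. Then $\phi'=(t\pm a)/\phi$ and $|\phi^{(j)}|\le C_j\phi^{1-j}$.

Outside $\Omega$ this gives $\phi'\ge c\sqrt t$ and $|\phi^{(j)}|\le C_jt^{1-j}\phi'$. So for $\tau\le c't_0^{1/2}$, each integration by parts in $t$ gains $\Lambda ht_0^{-3/2}\asymp\Lambda h^{1/10}$.

For $u_{\rm near}$ we have $\phi'\geq-Ch^\eta$. For $\tau\le-2Ch^\eta$, each integration by parts gains $h^{1-2\eta}/t_0\le Ch^{3/20}$.
\end{proof}

Let $n_1,n_2$ be the operators \eqref{e:ric} on the two sides, with $\sigma=\eta$. Put $e_j=(h\partial_t+n_j)u_j$.

\begin{lemma}\label{l:e}
Both at $t=0$ and in $L^2(0\le t\le t_0)$:
\begin{itemize}
\item[(a)] $e_1\equiv e_2\equiv0$ on $\{s>h^\eta\}$;
\item[(b)] $e_2\equiv(h\partial_t+n_1)u_{\rm near}\equiv0$ on $\{s<-h^\eta\}$.
\end{itemize}
\end{lemma}
\begin{proof}
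(a) Here $\Re n_j\ge ch^{\eta/2}$ microlocally. Let $\chi$ be a cutoff in $t/h^{4\eta}$, equal to $1$ near $0$. Apply $\chi\Pi$ to $(h\partial_t-n_j)e_j\equiv0$, pair with $\chi\Pi e_j$, and take real parts:
$$h\|\Pi e_j(0)\|^2+h^{\eta/2}\|\chi\Pi e_j\|^2\le Ch^{1-4\eta}\|\tilde\chi\tilde\Pi e_j\|^2+O(h^\infty).$$
Iteration gives (a).

(b) The kernel defining $Pu_{\rm near}$ is supported where $|x'-y|\asymp h^\eta$. There its tangential frequency satisfies $s_t=-(\phi')^2=O(h^{2\eta})$. Hence $Pu_{\rm near}\equiv0$ on $\{s<-h^\eta\}$, and both functions $e$ in (b) satisfy $(h\partial_t-n)e\equiv0$ on this set. On the same set $-\Im n\ge ch^{\eta/2}$. By Lemma \ref{l:freq}, $\Pi e$ therefore satisfies \eqref{e:pos}. Lemma \ref{l:out} gives
$$t_0^{1/2}\|\Pi e(0)\|+\|\theta\Pi e\|\le Ch^{3/5-2\eta}\|\theta\tilde\Pi e\|+O(h^\infty),$$
and we iterate.
\end{proof}

\section{Microlocal analysis away from glancing}\label{s:away}

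At $t=0$ put $\mc V=a_1(n_2-h\mathsf k)+W$ and $L=n_1+n_2+\mc V$. The operator $\mc V$ is the pseudodifferential form of $hV$, and $L$ has symbol $2\sqrt s+\sigma(hV)$. By \eqref{e:cauchy} and Lemma \ref{l:e},
\begin{equation}\label{e:L}
hN_2\psi\equiv(n_2-h\mathsf k)\psi,\qquad\varphi\equiv-\mc V\psi,\qquad L\psi\equiv e_1(0)\qquad\text{on }\{|s|>h^\eta\}.
\end{equation}
Assumption (A2) makes $L$ elliptic on $\{|s|>3h^\eta\}$.

\subsection{Elliptic region}
By Lemma \ref{l:e}(a), $L\psi\equiv0$ here. Hence
\begin{equation}\label{e:ell}
\psi\equiv0\text{ in }H_h^{m'}\quad\text{and}\quad\varphi\equiv0\qquad\text{on }\{s>3h^\eta\}.
\end{equation}

\subsection{Hyperbolic region}
Define $T\varphi=(h\partial_t+n_1)u_{\rm far}|_{t=0}$. Let $R=-\mc VL^{-1}$, where $L^{-1}$ is a microlocal inverse; its symbol is $r$. By Lemma \ref{l:e}(b) and \eqref{e:L},
\begin{equation}\label{e:RT}
\psi\equiv L^{-1}T\varphi,\qquad\varphi\equiv RT\varphi\qquad\text{on }\{s<-3h^\eta\}.
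\end{equation}

We work in $\{\mu^2\geq C_1h^\eta\}$, with $C_1$ so large that $N$ iterates of $\beta$ stay in the region of \eqref{e:RT}. Say that a symbol has \emph{size} $p$ if
\begin{itemize}
\item away from $S^*X$ it lies in $h^{-0}pS_\rho$, and
\item near $S^*X$ it remains $O(h^{-0}p)$ under all products of vector fields tangent to $S^*X$.
\end{itemize}
By \eqref{e:chord}, this notion is compatible with composition by $\beta$. Our weights $p$ are sums of products of powers of $\mu$, $r_*$, $e^{-\Gamma l}$ and their compositions with iterates of $\beta$. By (A2), $r$ has size $r_*$.

\begin{lemma}\label{l:egorov}
If $a$ has size $p$, then $T^*\Op(a/\mu)T$ is pseudodifferential and microsupported in $\beta^{-1}(\supp a)$. Its symbol is
$$\mu^{-1}e^{-2\Gamma l}\big(a\circ\beta+O(h^{\gamma_0-0}\,p\circ\beta)\big),$$
where the remainder is estimated in $S_{\max(\rho,5\eta/2)}$.
\end{lemma}
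\begin{proof}
Only chords of length $\phi\ge c\varsigma$ contribute, where $\varsigma=h^{\eta/2}$. For these, $T$ has phase $\phi$ and leading amplitude $-2i\mu_xk(\phi)$. So the kernel in question is
$$\int e^{i(\phi(x,y')-\phi(x,y))/h}\,\mathsf a(x,y,y')\,dx .$$
By \eqref{e:kernel}, $\mathsf a(x,y,y)=(2\pi h\phi)^{1-d}\mu_xe^{-2\Gamma\phi}a(x,\phi'_x)$ to leading order. Write the phase as $\la y-y',\xi(x,y,y')\ra$, so that $\xi(x,y,y)=-\phi_y'$, and take $\xi$ as the variable of integration. By \eqref{e:hess} we obtain the stated symbol.

Away from $S^*X$ this is the usual proof of Egorov's theorem, with error $h^{1-2\rho-0}$. It remains to check uniformity near $S^*X$. There $\partial^j\phi=O(\varsigma^{1-j})$, and each derivative of $\mathsf a$ costs at most $\varsigma^{-3}$. By \eqref{e:hess} and the convexity of the fibers of $\{\mu\geq c\varsigma\}$,
$$|\phi_x'(x,y)-\phi_x'(x,y')|\ge c\varsigma|y-y'| .$$
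If $|y-y'|\ge c\varsigma^5$, each integration by parts in $x$ thus gains $h\varsigma^{-9}\le h^{7/16}$. If $|y-y'|\le2c\varsigma^5$, measure $x$ in units of $\varsigma^3$ and $\xi,y,y'$ in units of $\varsigma^5$. In these units the implicit function theorem gives $x(\xi,y,y')$ with bounded derivatives. So the new amplitude is of class $S_{5\eta/2}$, and the relative error is $h^{1-5\eta-0}$.
\end{proof}

\begin{lemma}\label{l:hyp}
There is $C_0$, independent of $C_*$, such that $\varphi\equiv\psi\equiv0$ on $\{s<-C_0h^\eta\}$.
\end{lemma}
\begin{proof}
Use cutoffs $\chi$ that are functions of $H/h^{3\eta/2}$, vanish for $\mu^2\le C_1h^\eta$, and equal $1$ for $\mu^2\geq C_0h^\eta$. By Lemma \ref{l:inv}, $\chi\circ\beta=\chi+O(h^\infty)$. Fix $\gamma<\gamma'<\gamma_0$ and put
$$\mc E(a)=\Re\la\Op(\chi^2a/\mu)\varphi,\varphi\ra,\qquad\mathsf N(\chi,p)=\|\Op(\chi\sqrt{p/\mu})\varphi\|^2 .$$
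We omit $O(h^\infty)$ terms. The sign $\pm$ is $+$ for the first alternative in \eqref{e:H} and $-$ for the second.

Let $a\geq0$ have size $p$. In $\mc E(a)$ substitute $RT\varphi$ for $\varphi$. Use the sharp G\aa rding inequality to replace $|r|^2$ by $\varrho_\pm$, and then apply Lemma \ref{l:egorov}. This gives
$$\pm\mc E(a)\le\pm\mc E(\hat a)+h^{\gamma'}\mathsf N(\tilde\chi,\hat p),\qquad\mathsf N(\chi,p)\le h^{-0}\,\mathsf N(\tilde\chi,\hat p),$$
where $\hat a=e^{-2\Gamma l}(\varrho_\pm a)\circ\beta$ and $\hat p=e^{-2\Gamma l}(r_*^2p)\circ\beta$. Start from $a=p=1$ and repeat $N$ times:
\begin{gather*}
\pm\mc E(1-a_N)\le h^{\gamma'-0}\,\mathsf N(\tilde\chi,p_N),\\
a_N=e^{-2\Gamma Nl_N}\prod_{k=1}^N\varrho_\pm\circ\beta^k,\qquad p_N=e^{-2\Gamma Nl_N}\prod_{k=1}^Nr_*^2\circ\beta^k .
\end{gather*}
Hypothesis \eqref{e:H} says that $\pm(1-a_N)\ge h^\gamma p_N$. Since $a_N\le h^{-0}p_N$, it follows that $1+p_N\le\pm h^{-\gamma-0}(1-a_N)$. Another use of G\aa rding's inequality gives
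$$\mathsf N(\chi,1+p_N)\le h^{\gamma'-\gamma-0}\,\mathsf N(\tilde\chi,1+p_N).$$
Iteration proves the claim for $\varphi$. The claim for $\psi$ follows from \eqref{e:RT} and Lemma \ref{l:egorov}.
\end{proof}

\section{The glancing region}\label{s:glance}

\subsection{Localization}
By \eqref{e:cauchy}, \eqref{e:L}, \eqref{e:ell} and Lemma \ref{l:hyp}, the function $\varphi$ and the Cauchy data of $u_1,u_2$ are $\equiv0$ on $\{|s|>C_0h^\eta\}$. By Lemma \ref{l:e} and propagation, so is $u_2$ for $t\le t_0$. Recall that $t_0$ is an arbitrary multiple of $h^{3/5}$.

If $x\in\Omega$ and $y\in X$, convexity gives $(y-x)\cdot\nu(y)\geq\operatorname{dist}(x,X)$. When this distance is at least $h^{\eta/3}$, the kernel in \eqref{e:layer} therefore oscillates in $y$ with $s\le-ch^{2\eta/3}$. So $u=O(h^\infty)$ at such points, with all derivatives.

Now use \eqref{e:ric} with $\sigma=\eta/13$, so that $h^{\eta/3}\ll h^{4\sigma}$. Propagate $(h\partial_t+n)u$ down from $t=h^{4\sigma}$, and then $u$ up from $t=0$. This shows that $u\equiv0$ on $\{|s|>h^\sigma\}$.

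Let $F\in C_c^\infty$ equal $1$ on a large interval around $0$. Replace
$$u\ \text{ by }\ F(t/h^{\eta/3})F(Z/h^\sigma)u,\qquad u_2\ \text{ by }\ F(Z/h^\sigma)u_2 .$$
This changes the Cauchy data and the equations by $O(h^\infty)$ (for $u_2$, on $t\le3t_0$). We may then modify $S(t)$ and $W$ away from $S^*X$, keeping $S(t)$ self-adjoint, so that $W\in b\Psi^0$ and
\begin{equation}\label{e:S}
S(t)=A^2Z\pm tA^3+t^2E_1(t)+hE_2(t),\qquad E_1,E_2\in C^\infty_t\Psi^0 .
\end{equation}

\subsection{The exterior Dirichlet to Neumann map}
Put $n_g=h^{1/3}A\Phi_-(\Z)$.

\begin{lemma}\label{l:dtn}
$\|hN_2\psi-n_g\psi\|\le h^{1/2}\|\psi\|+O(h^\infty)$.
\end{lemma}
\begin{proof}
Let $\Z_t=h^{-2/3}(Z-tA)$. Write $\Phi,\dot\Phi$ for $\Phi_-(\Z_t),\Phi_-'(\Z_t)$, and put $n(t)=h^{1/3}A\Phi$. We have $\Phi=O(h^{-1/3})$ and $\dot\Phi\Phi=O(1)$. Lemma \ref{l:fun} gives
$$[\Phi,A]=O(h^{1/3})\dot\Phi+O(h^{2/3}),\qquad\partial_t\Phi=-h^{-2/3}A\dot\Phi+O(h^{-1/3}),$$
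and $\partial_t^jn=O(h^{-2j/3})$. Consequently, for $t\le2t_0$,
\begin{gather}
n=h^{1/3}A^{1/2}\Phi A^{1/2}+O(h^{2/3}),\label{e:sym}\\
n^2-hn'=h^{2/3}A^2(\Phi^2+\dot\Phi)+O(h)=S(t)+O(h).\notag
\end{gather}
So $e=(h\partial_t+n)u_2$ satisfies $(h\partial_t-n)e=O(h\Lambda)u_2$. Here and below we omit $O(h^\infty)$ terms.

By \eqref{e:sym}, both $\Re n$ and $-\Im n$ are $\geq-Ch^{2/3}$. With Lemma \ref{l:freq} this verifies \eqref{e:pos}. Lemma \ref{l:out}, and \eqref{e:energy} applied to $u_2$, give
$$t_0^{1/2}\|e(0)\|+\|\theta e\|\le Ch^{3/5}\Lambda\|\theta u_2\|,\qquad\|\theta u_2\|\le Ct_0^{1/2}\|\psi\|+Ch^{-2/5}\|\theta e\| .$$
The second bound uses that $\theta$ is nonincreasing. Together they yield $\|e(0)\|\le Ch^{3/5}\Lambda\|\psi\|$. Now apply \eqref{e:cauchy}.
\end{proof}

If $\|\psi\|=O(h^\infty)$, this lemma and \eqref{e:ell} contradict \eqref{e:quasi}. So we may pass to a subsequence and multiply by a polynomially bounded factor to arrange $\|\psi\|=1$. We then have
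\begin{equation}\label{e:model}
Pu=O(h^\infty),\qquad hu'(0)=(\kappa n_g+W)\psi+O(\varepsilon_h),\qquad\varepsilon_h=|\kappa|h^{1/2}+O(h^\infty).
\end{equation}
When $\kappa=0$ we have $b=1$, and we have included $h\mathsf k$ in $W$.

\subsection{Concentration at the zeros of the Airy function}
For $\lambda\le Ch^{\sigma-2/3}$ put $\omega=h^{2/3}\la\lambda\ra$ and
$$Y_\lambda=h^{1/3}\Big(\kappa\Phi_--\frac{Ai'}{Ai}\Big)(\lambda)\,A+W .$$
Fix $K$ large. If $\alpha\geq-2/3$, let $\mc K=[K,\infty)$. If $\alpha<-2/3$, let $\mc K$ be any set as in Lemma \ref{l:airy}. Then
\begin{equation}\label{e:Y}
|\sigma(Y_\lambda)|\asymp\omega^{1/2}+b\qquad\text{near }S^*X,\text{ for }\lambda\in\mc K .
\end{equation}
For $\lambda\ge K$ this follows from (A2) at $s=(2hQ)^{2/3}\lambda$ and the asymptotics of the Airy quotients. For $\lambda\le K$ it follows from (A1), since $b\gg h^{1/3}$ in that case.

\begin{lemma}\label{l:gap}
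There is $\delta_1>0$ such that, for $\lambda\in\mc K$, $\chi_0\in C_c^\infty((-1,1))$ and $\chi=\chi_0\big((\Z-\lambda)/\delta_1\la\lambda\ra\big)$,
$$\mathsf N(\chi):=\|\chi\psi\|+h^{-1/2}\omega^{-3/4}\|(t+\omega)\chi u\|\le Ch^{-1/3}\varepsilon_h ,$$
uniformly in $\lambda$.
\end{lemma}
\begin{proof}
Let $P_\lambda=-h^2\partial_t^2+h^{2/3}\lambda A^2+tA^3$, and put $\mathsf R=h^{-1/2}\omega^{-3/4}\|P_\lambda\chi u\|$. Below, $C$ is independent of $\delta_1$ and $\chi_0$, while $C'$ may depend on them. On the range of $\chi$ we have $|Z-h^{2/3}\lambda|\le\delta_1\omega$. Also $t^2+h\Lambda=o(t+\omega)$ on $\supp u$. So \eqref{e:S} and \eqref{e:comm} give
$$\mathsf R\le C\delta_1\mathsf N(\chi)+C'h^{1/3}\mathsf N(\tilde\chi)+O(h^\infty).$$
Diagonalize $A$ and put $x=h^{-2/3}At$. Then $P_\lambda=h^{2/3}A^2(-\partial_x^2+x+\lambda)$, and Lemma \ref{l:airy} gives
$$\mathsf N(\chi)\le C(\mathsf R+\|\chi\psi\|),\qquad\Big\|\chi hu'(0)-h^{1/3}\frac{Ai'}{Ai}(\lambda)A\chi\psi\Big\|\le C\omega^{1/2}\mathsf R .$$
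Apply $\chi$ to the boundary condition in \eqref{e:model}, use \eqref{e:comm}, and replace $\Phi_-(\Z)$ by $\Phi_-(\lambda)$. We get
$$\|Y_\lambda\chi\psi\|\le C\omega^{1/2}(\mathsf R+\delta_1\|\chi\psi\|)+C'h^{1/3}(\omega^{1/2}+b)\|\tilde\chi\psi\|+C'\varepsilon_h .$$
By \eqref{e:Y}, these inequalities combine to
$$\mathsf N(\chi)\le C\delta_1\mathsf N(\chi)+C'h^{1/3}\mathsf N(\tilde\chi)+C'h^{-1/3}\varepsilon_h .$$
Choose $C\delta_1\le1/2$ and iterate.
\end{proof}

We now separate the bands. Because of the term $\e|f^1|$, inequality \eqref{e:avoid} persists, with $\e/2$ in place of $\e$, on a small fixed neighborhood $\mc J_j$ of each set listed in \eqref{e:G}. If $\alpha<-2/3$, choose cutoffs $\chi_j$ with disjoint supports as follows.
\begin{itemize}
\item For $j\le J$, $\chi_j=1$ near $\zeta_j$, and $\chi_j$ is supported inside $\mc J_j$.
\item $\chi_{J+1}=1$ near $(-\infty,\zeta_{J+1}]$, and $\chi_{J+1}$ is supported below $\sup\mc J_{J+1}$.
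\end{itemize}
If $\alpha\geq-2/3$, use a single cutoff $\chi_1$, equal to $1$ for $\zeta\le K+1$ and to $0$ for $\zeta\geq K+2$, and take $\mc J_1=[-C_*h^{\eta-2/3},C_*]$.

Cover $\supp(1-\sum\chi_j)\cap\{\zeta\le Ch^{\sigma-2/3}\}$ by $O(\Lambda)$ windows as in Lemma \ref{l:gap}. This gives
$$\Big\|\psi-\sum_j\chi_j(\Z)\psi\Big\|\le C\Lambda h^{1/6}.$$
So along a subsequence, $\|\chi_j(\Z)\psi\|\geq c$ for some $j$. Replace $u,\psi$ by $\chi_j(\Z)u,\chi_j(\Z)\psi$, and write $\mc J=\mc J_j$. Finitely many windows cover $\supp\chi_j'$, so \eqref{e:comm} and Lemma \ref{l:gap} bound the commutators. The result is
\begin{equation}\label{e:piece}
\|\psi\|\asymp1,\qquad Pu=O(h\varepsilon_h),\qquad hu'(0)=(\kappa n_g+W)\psi+O(\varepsilon_h).
\end{equation}

For $C_*$ large, \eqref{e:off} shows that $A^{1/2}\psi$ lies in the spectral subspace $\{\Z\in\mc J\}$, up to $O(h^\infty)$. Put
$$\mathsf g=-h^{1/3}\Im\Phi_-,\qquad D=\la\mathsf g(\Z)A^{1/2}\psi,A^{1/2}\psi\ra .$$
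On $\mc J$ we have $\mathsf g\asymp h^{1/3}\la\zeta\ra^{1/2}\le Ch^{\eta/2}$. By \eqref{e:M} and \eqref{e:sym},
\begin{equation}\label{e:D}
D\geq ch^{1/3},\qquad\|\M\psi\|^2\le Ch^{\eta/2}D\le Ch^\eta,\qquad\Im\la n_g\psi,\psi\ra=-D+O(h^{2/3}).
\end{equation}

\subsection{The identities of Rellich and Green}
Since $S(t)u=O(h^\sigma)\|u\|$, the real part of $\la Pu,u\ra$ gives
$$\|hu'\|\le Ch^{\sigma/2}\|u\|+Ch^{1/2}.$$
Consider the energy
$$\mathsf E(t)=\la A^{-3}hu'(t),hu'(t)\ra-\Re\la A^{-3}S(t)u(t),u(t)\ra .$$
We have $[A^{-3},S]=O(h)$ and $z^2-1=O(h\Lambda)$. Hence, at each $t$,
$$\mathsf E'=-\Re\la A^{-3}S'u,u\ra+O\big(\Lambda\|u\|+h^{-1}\|Pu\|\big)\|hu'\| .$$
By \eqref{e:S}, $A^{-3}S'=1+o(1)$ on the support of $u$. Integrating in $t$, we obtain
$$\mathsf E(0)=(1+o(1))\|u\|^2+O(h^{3/4}).$$
By \eqref{e:piece}, $hu'(0)=W\psi+O(\|\M\psi\|)$. By \eqref{e:M}, the second term of $\mathsf E(0)$ is $O(\|\M\psi\|^2)$. Since $b\|\M\psi\|\le b^2/\Lambda+\Lambda\|\M\psi\|^2$, we conclude that
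\begin{equation}\label{e:rellich}
\|u\|^2=\la A^{-3}W\psi,W\psi\ra+o(b^2)+O(\Lambda\|\M\psi\|^2).
\end{equation}

In particular $\|u\|=O(1)$. The imaginary part of $\la Pu,u\ra$ now gives
$$2\Gamma\Re z\,\|u\|^2=\Im\la W\psi,\psi\ra-\kappa D+O(\varepsilon_h).$$
Let $\mc F=2\Gamma W^*A^{-3}W-\Im W$. Insert \eqref{e:rellich}, use \eqref{e:D}, and recall that $b=1$ if $\kappa=0$. We find
\begin{equation}\label{e:flux}
\la\mc F\psi,\psi\ra+\kappa D=o\big(|\Gamma|b^2+|\kappa|D+hb\big).
\end{equation}

\subsection{End of the proof of Theorem \ref{t:main}}
We show that \eqref{e:flux} is impossible.

If $\alpha>-2/3$, then $\kappa\ne0$, while $\|\mc F\|$, $|\Gamma|b^2$ and $hb$ are all $O(b)=o(D)$. This contradicts \eqref{e:flux}.

Let $\alpha\le-2/3$. Near $S^*X$, $\sigma(\mc F)=\Gamma|w|^2/Q-\Im w$. Multiplying \eqref{e:avoid} by $|w|^2/Q$ gives
\begin{equation}\label{e:sign}
\pm\big(\sigma(\mc F)+\kappa\,\mathsf g(\zeta)\sigma(A)\big)\geq c\big(|\Gamma|b^2+|\kappa|\mathsf g(\zeta)\sigma(A)+C_*hb\big)\quad\text{on }\mc G\times\mc J,
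\end{equation}
with $c$ independent of $C_*$.

\emph{The case $\kappa\ne0$.} Let $\mathsf g_0$ be the value of $\mathsf g$ on $\overline{\mc J}$ that minimizes $\pm\kappa\mathsf g$, and put $D_0=\mathsf g_0\la A\psi,\psi\ra$. By the spectral theorem,
$$\pm\kappa(D-D_0)=|\kappa||D-D_0|+O(h^\infty).$$
Set $\mathsf g=\mathsf g_0$ in \eqref{e:sign}. The difference of the two sides is nonnegative on $S^*X$. It is therefore a nonnegative symbol plus $\sigma(Z)$ times a symbol in $\Lambda S^0$. By \eqref{e:M} and \eqref{e:D}, the second part contributes $o(D)$ to the quadratic form. For the first part, the sharp G\aa rding inequality has error $O(h)(|\Gamma|b^2+\mathsf g_0+b)\|\psi\|^2$, which is absorbed when $C_*$ is large. Thus
$$\pm\big(\la\mc F\psi,\psi\ra+\kappa D_0\big)\geq c\big(|\Gamma|b^2+D_0+hb\big)-o(D).$$
The sum of the last two displays contradicts \eqref{e:flux}.

\emph{The case $\kappa=0$.} Here $\psi$ has spectrum in $\{Z\le0\}$, so it is microlocalized, in the calculus $\Psi_{2/5}$, in the interior of $\mc G$. The anti-Wick quantization is positive, differs from $\Op$ by $O(h)$ on $S^0$, and respects these microsupports. So for $C_*$ large, \eqref{e:sign} gives $\pm\la\mc F\psi,\psi\ra\geq c(|\Gamma|+h)$. This again contradicts \eqref{e:flux}. \qed

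\section{The printed statement and examples on the disk}\label{s:disk}

This section is not used in the proof. After renaming $\e$, the glancing hypothesis of \cite[Theorem 4]{G} reads as follows.
\begin{itemize}
\item[(P)] Inequality \eqref{e:avoid}, without the term $\e|f^1|$, holds on $S^*X\times\{\zeta_j\}$ for each $j\le J+1$, with the sign $+$ for $j=J+1$.
\end{itemize}

\subsection{When the printed hypothesis suffices}
Condition (P) gives $|\Gamma-f|\geq\e'|f|$. So the term $\e|f^1|$ is automatic when $\kappa\Im w\le0$ on $S^*X$. If also $\kappa>0$, then (P) implies \eqref{e:G}. For $\alpha<-2/3$ this is the monotonicity of $\Im\Phi_-$, and for $\alpha=-2/3$ it holds because $f\le f^1\le-ch^{-1/3}$. This covers the delta potentials of \cite{G}.

If $\kappa=0$, then $f$ varies by $O(h^\eta)$ across the collar. So (P) implies \eqref{e:G} when $\Gamma-\max_{S^*X}f\gg h^\eta$. This covers transparent obstacles and boundary stabilization, where the margins are fixed.

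More is true under the first alternative in \eqref{e:H}. Let $\kappa\le0$ and $\alpha=-1$, and let $q_0$ maximize $f^0$ on $S^*X$. Expand $r_N^+/2l_N$ along the radius ending at $q_0$, using \eqref{e:chord}. For small $\mu\geq2h^{\eta/2}$ this gives
$$\Gamma-f^0(q_0)\geq c(|\kappa|\mu+h^\gamma/\mu)-C\mu|f^0(q_0)|-C\mu^2 .$$
The term $C\mu|f^0(q_0)|$ is absorbed using (P).
\begin{itemize}
\item If $\kappa<0$, take $\mu=h^{\eta/4}$. It follows that the long interval in \eqref{e:G} is avoided.
\item If $\kappa=0$, $\e_0\geq1/8$ and $\gamma<1/6$, take $\mu=2h^{1/16}$. Then $\Gamma-f^0(q_0)\gg h^\eta$, so \eqref{e:G} holds. The same expansion shows that the second alternative in \eqref{e:H} is incompatible with (P). So replacing $\e_0$ by $\eta$ in the collar loses nothing.
\end{itemize}

\subsection{Counterexamples}
Let $\Omega$ be the unit disk and $u=J_k(|x|/h)e^{ik\arg x}$. In each example (A1)--(A3) hold and $\mc P(1)u=0$ along a sequence $h\to0$, so that $\Gamma=0$. We take $\e_0$ small compared with $\gamma$.

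First let $\kappa=0$ and $\alpha=-1$. Let $1/h$ be a zero of $J_k'+J_k$, and put
$$W=1-ig(-h^2\Delta_X-h^2k^2),\qquad g(x)=x^2/(1+x^2).$$
Then $\log|r|^2\asymp-\mu\, g(|\xi'|^2-h^2k^2)$.
\begin{itemize}
\item For $k=0$, (P) holds and $\sup r_N/2l_N=0=\Gamma$. So the margin $h^\gamma$ in \eqref{e:H} cannot be replaced by a factor $1\pm\e$.
\item For $1-h^2k^2\asymp h^{1/4}$, \eqref{e:H} holds, and so does (P), since $f\asymp-h^{1/2}$ on $S^*X$. So the collar cannot be replaced by $S^*X$.
\end{itemize}

Next let $\kappa\ne0$, and let $W$ be the constant
$$w=-\frac{J_k'}{J_k}(1/h)+\kappa\frac{(H^{(1)}_k)'}{H^{(1)}_k}(1/h).$$
Let $\zeta$ be the argument of the Airy functions in the uniform Bessel asymptotics \cite[\S10.20]{NIST}; we can prescribe it by choosing $h$. Take $\zeta=\zeta_i+ch^{1/3}/b$ with $c>0$ small. Then $\Re w\asymp b$ is positive, and
$$|w|^2f(\cdot,\zeta_j)=\kappa(2h)^{1/3}\big(\Im\Phi_-(\zeta_j)-\Im\Phi_-(\zeta)\big)+O(h).$$
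On $\mc H$ we have $-\kappa\log|r|^2\geq c\mu^2$, so \eqref{e:H} holds.
\begin{itemize}
\item For $\kappa=1$, $i=1$ and $-1\le\alpha\le-2/3$, every $f(\cdot,\zeta_j)$ is at most $-ch^{2/3}b^{-3}$, so (P) holds. Hence the term $\e|f^1|$ is needed, as is the longer interval for $\alpha=-2/3$.
\item For $\kappa=-1/2$, $\alpha=-1$ and $i=J+2$, we have $f(\cdot,\zeta_j)\le-ch^{1/3}$ for $j\le J+1$, so (P) holds. Hence for $\kappa<0$ the long interval cannot be replaced by its endpoint under the second alternative in \eqref{e:H}.
\end{itemize}

\appendix
\section{List of notation}
\begin{itemize}
\item[-] $\Gamma,\kappa,b,W,w,s,\mu,\eta$; $r,r_*,r_N^\pm,l_N$; $f,\mc G,\mc H$: Section 1.1.
\item[-] $\Lambda$ and the operators $A,Z,\Z,\M$: Section \ref{s:prelim}.
\item[-] $\psi,\varphi,P,S(t),n_j,t_0$ and the relation $\equiv$: Section \ref{s:red}.
\item[-] $L,R,T$: Section \ref{s:away}. \quad $n_g,\varepsilon_h,D,\mc F$: Section \ref{s:glance}.
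\end{itemize}

\end{document}
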